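\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{N}

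\begin{document}

\title{Reflective modular forms in signature $(2,1)$: An approach by heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, up to scaling, only finitely many anisotropic lattices of signature $(2,1)$ carry a reflective modular form, with no restriction on the weight or the multiplicities. This follows from a converse to the Manin--Drinfeld theorem: over totally real fields of any fixed degree, for all but finitely many maximal cocompact arithmetic Fuchsian groups, the elliptic points and the Hodge class are linearly independent in the rational Picard group. The same holds for all but finitely many congruence subgroups of a given group.
\end{abstract}

\maketitle

\section{Introduction}
Consider an even lattice $M$ of signature $(2,n)$. One says that $M$ is reflective if some non-constant holomorphic modular form for $M$ vanishes only on mirrors of reflections of $M$. Such forms were introduced by Borcherds \cite{Bo} and by Gritsenko and Nikulin \cite{GN}, who conjectured that for $n\geq3$ there are essentially finitely many of them.

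Ma proved finiteness for $2$-reflective lattices with $n\geq7$ \cite{Ma1}, and for forms with bounded multiplicities when $n\geq4$ \cite{Ma2}. Wang \cite{W1,W2} used Jacobi forms to exclude most large ranks. Recently Li and Wang \cite{LW} proved the finiteness of the forms with bounded multiplicities for all $n\geq3$.

In this paper we treat $n=1$, with arbitrary multiplicities. The domain is then the upper half-plane $\HH$, and a mirror is an elliptic fixed point. All isotropic lattices are reflective, because Ramanujan's discriminant function has no zeros in $\HH$. For the other lattices we prove the following.

\begin{theorem}[Theorem \ref{th:lattices}]
Up to scaling and isomorphism, there are only finitely many anisotropic reflective lattices of signature $(2,1)$.
\end{theorem}

The methods used for $n\geq3$ do not reach this statement. There is no Koecher principle. The converse theorem \cite{Br}, which in \cite{W1} turns a reflective form into a Jacobi form, fails for $n=1$ \cite{BO}. In fact every effective divisor on a compact quotient of $\HH$ has a multiple which is the divisor of a form with a unitary character. The question is whether this character has finite order, that is, whether a certain point of the Jacobian is torsion.

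We study this question over an arbitrary totally real field $F$, of degree $\nu$ and discriminant $d_F$. Let $B$ be a quaternion division algebra over $F$ of discriminant $\fD$, split at exactly one real place. Let $R\subset B$ be an Eichler order of squarefree level $\fN$, let $\Gamma_R$ be the Fuchsian group defined by its normalizer, and put
$$\Delta=d_F\cdot\Nm(\fD\fN).$$
Every cocompact arithmetic Fuchsian group is conjugate to a subgroup of some $\Gamma_R$ \cite{Bor}. We call a group \emph{exceptional} if it has a non-constant meromorphic modular form whose zeros and poles are all elliptic fixed points of that group. We call it \emph{reflective} if the form can be taken holomorphic. Characters are always of finite order.

\begin{theorem}[Theorems \ref{th:max} and \ref{th:sub}, Corollary \ref{cor:finite}]\label{th:intro}
\noindent
\begin{enumerate}
\item There is an absolute constant $C$ such that $\Delta\leq C^\nu$ whenever $\Gamma_R$ is exceptional.
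\item Each $\Gamma_R$ has only finitely many exceptional congruence subgroups.
\item For each $\nu$ there are only finitely many conjugacy classes of cocompact reflective congruence groups over fields of degree $\nu$.
\end{enumerate}
\end{theorem}

By the Manin--Drinfeld theorem, the cusps of a modular curve are all proportional to the Hodge class in the rational Picard group. Theorem \ref{th:intro} says that elliptic points, apart from the exceptions, satisfy no relation at all.

We do not remove the dependence on $\nu$ unconditionally, but we can do so under a weak form of the Riemann hypothesis.

\begin{theorem}[Theorem \ref{th:degree}]
Suppose that for some $\sigma_0<1$ no Dedekind zeta function of a totally real field vanishes in $\operatorname{Re}s>\sigma_0$. Then, over all totally real fields together, there are only finitely many conjugacy classes of exceptional groups $\Gamma_R$ and of cocompact reflective congruence groups.
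\end{theorem}

Our approach is to study the matrix of N\'eron--Tate pairings of the elliptic points. Spectral gaps at the archimedean and the bad places show that its off-diagonal entries are non-positive up to a small error (Lemma \ref{L:lower}). As in Perron--Frobenius theory, any relation then yields an effective Galois-invariant divisor $P$ of very small height. But $P$ meets its Hecke translate $T_vP$ modulo a small prime $v$, so the pairing of $P$ with $T_vP$ cannot be small (Theorem \ref{th:key}). The errors involve the heights of the elliptic points, which we control without using a formula for them (Lemmas \ref{L:upper} and \ref{L:heights}).

Several ideas are borrowed. The local study of $\langle P,T_vP\rangle$ goes back to Gross and Zagier \cite{GZ}, the use of a Frobenius congruence to bound heights from below to Dobrowolski \cite{Do}, and the sign of the off-diagonal entries to Mumford's gap principle. The closest finiteness theorem known to us is that of Long, Maclachlan and Reid \cite{LMR} for congruence groups of genus zero, which also rests on the spectral gap. Independence of Heegner points was proved in \cite{RS,BP} in a different situation, where the curve is fixed and the points vary.

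Section \ref{Sec:2} collects facts on Shimura curves, and section \ref{Sec:3} contains the estimates for elliptic points. The main theorems are proved in section \ref{Sec:4}. Section \ref{Sec:5} gives consequences for Jacobians.

\section{Preliminaries: Shimura curves}\label{Sec:2}
Let $G$ be the algebraic group $B^\times/F^\times$. A \emph{congruence group} is a group $G(F)_+\cap K$ with $K\subset G(\widehat F)$ compact open. Let $\mathcal N\subset\widehat B^\times$ be the normalizer of $\widehat R$ and $K^*$ its image in $G(\widehat F)$, so that $\Gamma_R=G(F)_+\cap K^*$. Every $K$ lies in $K^*$ for some $R$. We fix $K$ with $K(\fn)\subset K\subset K^*$, where $K(\fn)$ is the image of the units of $\widehat R$ congruent to $1$ modulo an ideal $\fn$. We write $R^1$ for the elements of $R$ of reduced norm one.

Put $\ell=\log(\Delta\Nm\fn)$. Minkowski's bound gives $\nu\ll\ell$. The letters $c,C$ denote positive absolute constants, and \emph{$\Lambda$ denotes a quantity of the form $C\ell^C$}. They may change from line to line.

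Let $X$ and $X^*$ be the Shimura curves over $F$ of levels $K$ and $K^*$. A component will mean a geometric component, and $x\sim y$ means that $x$ and $y$ lie on the same one. The components are Galois conjugate. At every archimedean place each of them is a quotient of $\HH$ by a congruence group over $F$. Let $e_x$ be the order of the stabilizer of $x\in X(\overline F)$, and let $\Sigma$ be the Galois-stable set of points with $e_x>1$. The Hodge class is
$$\cL=\omega_X+\sum_{x}(1-1/e_x)\,x .$$
Let $d$ be the degree of $\cL$ on a component, whose area is then $2\pi d$. Let $r$ be the number of elliptic points on it, and put
$$\theta=r/d .$$
We have $d\geq1/42$ and $d\geq r/2-2$, so $\theta\leq C$. The formula \eqref{area} below gives $\log d\leq C\ell$. The group $G(F)_+\cap K$ is exceptional exactly when $\cL$ and the elliptic points of a component are linearly dependent in $\Pic\otimes\QQ$.

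\begin{lemma}\label{L:arch}
Let $\Gamma$ be a congruence group over $F$. Its torsion elements have order at most $8\nu^2$. Distinct elliptic fixed points in $\HH$ have distance at least $c/\nu$. At most $C\nu^2$ elements of $\Gamma$ move a given point by at most $6$.
\end{lemma}
\begin{proof}
An element of order $e$ gives $\cos(2\pi/e)\in F$, so $\varphi(e)\leq2\nu$. If $\gamma$ is hyperbolic of translation length $\lambda$, the ratio of its eigenvalues is a unit in a quadratic extension of $F$. It has absolute value $1$ away from the split real place, and Weil height $\lambda/2\nu$. Hence $\lambda\geq c/\nu$ by \cite{Do}. The commutator of two rotations whose centres have distance $\rho>0$ is hyperbolic and moves the first centre by at most $4\rho$. This gives the second claim. By the Margulis lemma, the elements moving a point by less than some absolute $\varepsilon$ lie in a cyclic or dihedral group, so there are $O(\nu^2)$ of them. Now cover a ball of radius $6$ by balls of radius $\varepsilon/3$.
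\end{proof}

Let $v$ be a finite place, $\varpi$ a uniformizer, and $q=q_v=|\varpi|_v^{-1}$ the norm of $v$. Let $Y$ be the Shimura curve of $B^\times$ of level $U=R_v^\times U^v$, where $U^v$ is sufficiently small and $U$ is normal in $\mathcal N$. The finite group $\cG=\mathcal N/F^\times U$ acts on $Y$ with quotient $X^*$, and only the identity acts trivially on a component. The curve $Y$ has a regular stable model over the maximal unramified extension of $\cO_v$, and changes of level away from $v$ are \'etale on these models. We use the following facts from \cite{C1,J,BZ,Bu}.
\begin{itemize}
\item[(a)] If $v\nmid\fD\fN$, the model is smooth. Each of the $q+1$ points of the Hecke translate $T_vy$ has the same reduction as a central translate of $\mathrm{Frob}_v^{\pm1}y$.
\item[(b)] If $v\mid\fN$, let $Y_0$ be the curve with $v$ removed from the level. On each component the special fibre consists of two copies of that of $Y_0$, crossing at the supersingular points, and one copy maps isomorphically to it. Comparing genera, there are $\sigma=(q-1)d_0/2$ crossings, where $d_0$ is the degree of $\omega$ on a component of $Y_0$.
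\item[(c)] If $v\mid\fD$, each component is, equivariantly, a quotient of Drinfeld's upper half-plane by a congruence subgroup coming from a totally definite quaternion algebra over $F$.
\item[(d)] If $v\nmid\fD$, add a full level $\varpi^a$ structure to the smooth model. A component of the new curve has a regular model over an extension of ramification index $(q-1)q^{a-1}$. Its special fibre is reduced. It has $(q+1)q^{a-1}$ irreducible components, which are permuted transitively and pass through all $\sigma$ supersingular points.
\end{itemize}

The dualizing sheaf of the stable model defines a $v$-adic norm on $\cL$ over $X^*$. At archimedean places we put $\|dz\|=2\operatorname{Im}z$. We pull these norms back to $X$. The symbol $\sum_w$ denotes the sum over the places of a sufficiently large finite extension $F'/F$, with weights $[F'_w:F_v]/[F':F]$. Let $h(x)$ be the height of $x$ for $\cL$ in this normalization, and let $h(X)=\overline{\cL}^2/(2\deg\cL)$.

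\begin{lemma}\label{L:hX}
We have $|h(X)|\leq\Lambda$. If $v\nmid\fD\fN\fn$ and $y\in T_vx$, then $h(y)\leq h(x)+\log q$.
\end{lemma}
\begin{proof}
In the situation of (b), the residue class of a node is an annulus $|\varpi|<|t|<1$. A parameter of $Y_0$ pulls back to a Laurent series in $t$ which is bounded by $1$ and in which the coefficient of $t$ is a unit. Its differential therefore has norm between $|\varpi|$ and $1$ at both ends. So the norms on $\cL$ coming from $Y$ and from $Y_0$ differ by a factor between $1$ and $q$. This proves the second claim, since $T_v$ preserves the norms at all other places. It also reduces the first claim to the case $\fN=1$, with an error of at most $\log\Nm\fN$. In that case Yuan's formula \cite{Y} reads
$$h(X)=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac\nu2+\sum_{v\mid\fD}\frac{3q_v-1}{4(q_v-1)}\log q_v ,$$
which is $O(\ell)$ by the functional equation.
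\end{proof}

Let $\mu_w$ be the curvature of $\cL$ on a component, divided by $d$. At a finite place it is a probability measure on the Berkovich curve, supported on the points given by the irreducible components of the special fibre. We call these points \emph{vertices}. Let $g_w(x,y)$ be the symmetric Green function with curvature $\mu_w$ and $\mu_w$-mean zero, which tends to $+\infty$ on the diagonal. If $t$ is a coordinate at $x$ on an orbifold chart, with $\|dt\|_w=1$ at $x$, we put
$$g_w(x,x)=\lim_{y\to x}\bigl(g_w(x,y)+e_x\log|t(y)|_w\bigr).$$
For a covering $\pi$ we have $g_w(x,\pi y)=g_w(\pi^*x,y)$.

Let $\langle x,y\rangle$ be the N\'eron--Tate pairing of $x-\cL/d$ and $y-\cL/d$ if $x\sim y$, and zero otherwise. It is Galois invariant and positive semi-definite on real divisors.

\begin{lemma}\label{L:NT}
With a suitable positive normalization of the pairing, we have for $x\sim y$
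\begin{equation}\label{NT}
\langle x,y\rangle=\delta_{xy}\,e_xh(x)-\sum_wg_w(x,y)+\frac{h(x)+h(y)-2h(X)}{d}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\hat x$ be the arithmetic divisor $(x,g_w(x,\cdot))$. Then $\hat x-\overline\cL/d$ has curvature zero at all places, so $\langle x,y\rangle=-(\hat x-\overline\cL/d)(\hat y-\overline\cL/d)$ by the Hodge index theorem \cite{Fa}. As $g_w$ has mean zero, $\hat x\cdot\overline\cL=h(x)$. For $x\ne y$ we have $\hat x\cdot\hat y=\sum_wg_w(x,y)$. Finally $t^{e_x}\mapsto(dt)^{e_x}$ identifies the fibres of $\cO(-x)$ and $\cL^{e_x}$ at $x$, so that $\hat x^2=-e_xh(x)+\sum_wg_w(x,x)$.
\end{proof}

\section{Elliptic points}\label{Sec:3}
In this section we bound the number of elliptic points, their Green functions and their heights.

\subsection{The number of elliptic points}
\begin{lemma}\label{L:count}
For $X=X^*$ we have $\theta\leq C^\nu\Delta^{-1/3}$ and $\theta\leq C\nu^2\exp(-\nu^{1/3}/2)$.
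\end{lemma}
\begin{proof}
We refer to \cite{V} for the formulas on areas and optimal embeddings. Let $s$ be the number of primes dividing $\fD\fN$, so that $2^s\leq C_\varepsilon^\nu\Delta^\varepsilon$. The area of $R^1\backslash\HH$ is
\begin{equation}\label{area}
A=8\pi(2\pi)^{-2\nu}\zeta_F(2)\,d_F^{3/2}\prod_{v\mid\fD}(q_v-1)\prod_{v\mid\fN}(q_v+1).
\end{equation}
The curve of level $\widehat R^\times$ has total area $h_FA$, and $X^*$ is its quotient by a group of order at most $2^sh_F$. Hence the total area of $X^*$ is at least $C_\varepsilon^{-\nu}d_F^{1/2}\Delta^{1-\varepsilon}$.

An elliptic point is fixed by some $b\in B^\times$ of prime order $p$ modulo $F^\times$, which normalizes an Eichler order $R'$ of level $\fN$. The point has complex multiplication by the order $\cO=E\cap R'$ of the CM field $E=F(b)$. If $p$ is odd, then $p\leq2\nu+1$ and $\cO$ contains the root of unity $b/\bar b$. If $p=2$, then $(b^2)=\fa^2\mathfrak d$ with $\mathfrak d\mid\fD\fN$, and $\cO\supset\fa^{-1}b$. There are at most $2^{s+\nu}h_F$ possibilities for $b^2$ modulo squares. In both cases $d_E/d_F\leq4^\nu\Delta$, and the conductor of $\cO$ divides a given ideal of norm at most $2^\nu$.

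By Eichler's formula, the number of points belonging to $\cO$ is at most
$$2^{s+1}\,|\Pic\cO/\Pic\cO_F|\leq C^\nu2^sh_E/h_F .$$
The class number formula and the convexity bound give $h_E/h_F\leq C_\varepsilon^\nu(d_E/d_F)^{1/2+\varepsilon}$, and we also have $h_F\leq C_\varepsilon^\nu d_F^{1/2+\varepsilon}$. Thus $|\Sigma|\leq C_\varepsilon^\nu d_F^{1/2}\Delta^{1/2+\varepsilon}$ for every $\varepsilon>0$, and the first bound follows.

For the second bound we may assume that $\nu$ is large. Choose two real places of $F$ and a component over each. Suppose that both have two elliptic fixed points in $\HH$ at distance at most $\nu^{1/3}$. As in Lemma \ref{L:arch}, we get two units of height at most $2\nu^{-2/3}$ in a field of degree $D\leq4\nu$. They are multiplicatively independent, because they leave the unit circle over different places of $F$. By Amoroso and David \cite{AD}, the product of their heights is at least $cD^{-1}(\log3D)^{-C}$, a contradiction. So on one component the balls of radius $\nu^{1/3}/2$ about the elliptic points are disjoint. Comparing areas completes the proof.
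\end{proof}

\subsection{Green functions}
\begin{lemma}\label{L:mix}
Let $\cA$ be an operator on a probability space with a symmetric kernel taking values in $[0,\kappa]$, where $\kappa\geq2$. Assume that $\cA1=1$ and that $\cA$ has $L^2$-norm at most $1-c$ on functions of mean zero. If $f$ is bounded, has mean zero and satisfies $f\leq\cA f+b$ for a constant $b$, then $f\leq Cb\log\kappa$.
\end{lemma}
\begin{proof}
We have $f\leq\cA^jf+jb$ and $\|\cA^jf\|_\infty\leq\kappa(1-c)^{j-2}\|f\|_1\leq2\kappa(1-c)^{j-2}\sup f$. The last factor in front of $\sup f$ is at most $1/2$ for some $j\leq C\log\kappa$.
\end{proof}

We apply this to two operators. At an archimedean place, $\cA$ is the average over balls of radius $1$. For a divisor $P$ on a component, Jensen's formula gives
\begin{equation}\label{jensen}
(1-\cA)g_w(P,\cdot)(z)=\sum_yk(\operatorname{dist}(z,y))-c\,\frac{\deg P}d .
\end{equation}
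Here $y$ runs over the pullback of $P$ to $\HH$, and $k\geq0$ is supported in $[0,1]$ with $k(\rho)=-\log\rho+O(1)$ there.

In the situation of (c), the vertices form a quotient of the $(q+1)$-regular tree, and $\cA$ is the mean of the identity and the average over neighbours. The dualizing sheaf has degree $q-1$ on the irreducible component $C_\xi$ belonging to a vertex $\xi$ of the tree. Hence
\begin{equation}\label{tree}
(1-\cA)g_w(P,\cdot)(\xi)=\frac{\log q}{2(q+1)}\Bigl(P\cdot C_\xi-(q-1)\frac{\deg P}d\Bigr).
\end{equation}

Both operators have an absolute spectral gap, by the Jacquet--Langlands correspondence and \cite{GJ}. Indeed, the non-zero Laplace eigenvalues are at least $3/16$, and the adjacency eigenvalues other than $\pm(q+1)$ are at most $q^{3/4}+q^{1/4}$. We may take $\kappa=C\nu^2d$. This follows from Lemma \ref{L:arch} in the first case. In the second case it holds because a finite group of rotations in a quaternion algebra over $F$ has order $O(\nu^2)$.

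\begin{lemma}\label{L:lower}
For $x\ne y$ on the same component and $w\mid v$ we have $g_w(x,y)\geq-\Lambda_v/d$. Here $\Lambda_v=C\ell$ if $v\mid\infty$, $\Lambda_v=C\ell\log q_v$ if $v\mid\fD\fN\fn$, and $\Lambda_v=0$ otherwise. The same bound holds when $y$ is a vertex.
\end{lemma}
\begin{proof}
For $v\mid\infty$, apply Lemma \ref{L:mix} to $f=-\cA g_w(x,\cdot)$. By \eqref{jensen} we may take $b=c/d$, and $-g_w(x,\cdot)\leq f+c/d$.

Let $v$ be finite. The function $g_w(x,\cdot)$ is superharmonic away from the vertices, so it takes its minimum at a vertex. The assertion for a covering implies it for $X$. If $v\nmid\fD\fN\fn$ there is a single vertex, where $g_w(x,\cdot)$ vanishes.

Let $v\mid\fN\fn$ and $v\nmid\fD$. We pass to a covering as in (d), and first use the norm pulled back from the smooth model. Put $e=(q-1)q^{a-1}$ and $s=(q+1)q^{a-1}$, so that $d=seq^ad_0$. Write the values of $g_w(x,\cdot)$ at the vertices as $a_j\log q/e$. Then $\sum a_j=0$ and $(x+\sum_ja_jC_j)\cdot C_i=1/s$ for all $i$. If $a_i$ is minimal, we get
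$$1/s\geq\sum_j(a_j-a_i)\,C_j\cdot C_i\geq-\sigma sa_i .$$
Hence $g_w\geq-\log q/(\sigma s^2e)\geq-2\log q/d$. If $v\mid\fN$, our norm differs from the one just used by a factor of at most $q$, which changes $g_w$ by $O(\log q/d)$.

Let $v\mid\fD$. If the level at $v$ is maximal, the claim follows from \eqref{tree} and Lemma \ref{L:mix}. In general we cover a component by the curve $Z'$ of the principal congruence subgroup of $R^1$ of level $15\fn$. Let $Z$ be the corresponding curve with $v$ removed from the level. Both have no elliptic points and have degree $\exp(O(\ell))$. By Chevalley's theorem on units, both are components of Shimura curves for $B^\times$, with maximal level at $v$ in the case of $Z$. The covering $\pi:Z'\to Z$ is Galois, and its group $H$ is a quotient of $R_v^1$.

We claim that each vertex $\xi$ of $Z$ has only one preimage $\xi'$. The topological $H^1$ of the Berkovich curve of $Z'$ is the image of the monodromy operator in \'etale cohomology. By \cite{C2}, only representations which are special at $v$ contribute to it. These correspond to characters of $B_v^\times$, so $H$ acts trivially on this $H^1$. The Berkovich curve retracts equivariantly onto a finite graph without leaves. Its first Betti number is at least the genus of $Z$, hence at least $2$, and so $H$ fixes this graph pointwise. Its image is a deformation retract of the Berkovich curve of $Z$, and therefore contains all vertices. This proves the claim. It follows that $g_w(x,\xi')=g_w(\pi x,\xi)/|H|$, so the bound for $Z$ gives the bound for $Z'$.
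\end{proof}

For an upper bound we must show that elliptic points are not too close $v$-adically.

\begin{lemma}\label{L:disc}
Let $v$ be finite and $Y$ as in section \ref{Sec:2}.
\begin{enumerate}
\item The stabilizer $S\subset\cG$ of a point of the special fibre has order at most $C\nu^2$. If $v\nmid\fD\fN$, every element of $S$ has a fixed point in the residue disc.
\item Let a group of order $N$ act faithfully on the open unit disc over $\CC_v$. Two distinct points with non-trivial stabilizers have distance at least $|N|_v^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v\nmid\fD\fN$ and $1\neq\gamma\in S$. As the genus is at least $2$, the reduction of $\gamma$ is non-trivial. So $\gamma(t)-t$ has a zero in the disc by Weierstrass preparation. Choose a place $v'\nmid v\fD\fN$ of residue characteristic greater than $8\nu^2$. Lifting the point up the \'etale tower of levels at $v'$ gives a homomorphism $S\to\PGL_2(\cO_{v'})$. At each level $\gamma$ has a fixed point in characteristic zero, so it is represented by a conjugate of a non-trivial torsion element of $G(F)$. Such an element is non-trivial modulo $v'$, so the homomorphism is injective. Thus $S$ is cyclic, dihedral or of order at most $60$, and Lemma \ref{L:arch} applies.

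If $v\mid\fN$, a subgroup of $S$ of index at most $2$ embeds in a stabilizer for $Y_0$. If $v\mid\fD$, then $S$ is a finite group of rotations in the definite algebra of (c).

(2) Let the points be $0$ and $\epsilon$. They are fixed by elements whose derivatives there are $N$-th roots of unity $\zeta,\zeta'\neq1$. In the coordinate $u=t/\epsilon$, these elements are congruent modulo $\epsilon$ to $u\mapsto\zeta u$ and $u\mapsto1+\zeta'(u-1)$. Their commutator is congruent to the translation by $(\zeta-1)(1-\zeta')$, and its $N$-th power is the identity. Hence $|\epsilon|\geq|N(\zeta-1)(\zeta'-1)|\geq|N|^3$.
\end{proof}

\begin{lemma}\label{L:upper}
Let $\widetilde\Sigma\subset X(\overline F)$ be the preimage of the set of elliptic points of $X^*$. For $x\in\widetilde\Sigma$ we have
$$\sum_w\ \sum_{y\in\widetilde\Sigma,\ y\sim x}g_w(x,y)/e_y\leq\Lambda .$$
\end{lemma}
\begin{proof}
The divisor $P=\sum y/e_y$ is pulled back from $X^*$, so we may assume $X=X^*$. On orbifold charts, $u=g_w(P,\cdot)$ has a singularity $-\log|t|$ at each elliptic point. The inner sum is the regularized value $u^*(x)$.

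Let $w$ be archimedean. By \eqref{jensen} and Lemma \ref{L:arch}, $f=\cA u$ satisfies $f\leq\cA f+C\nu^2$. Hence $f\leq\Lambda$. By the same two facts, $u^*(x)\leq f(x)+C\nu^2\log2\nu$.

Let $w$ be finite. We first bound the maximum $u_{\max}$ of $u$ on the vertices of $Y$. It is zero if $v\nmid\fD\fN$. If $v\mid\fN$, the two vertices have equal mass and so the two values are opposite. Thus $u_{\max}\leq\Lambda$ by Lemma \ref{L:lower}. Let $v\mid\fD$. An elliptic point reducing to $C_\xi$ is one of the two fixed points of an element which stabilizes $\xi$ or an edge at $\xi$. Hence $P\cdot C_\xi\leq C\nu^2q$, and $u_{\max}\leq\Lambda$ by \eqref{tree} and Lemma \ref{L:mix}.

Lift $x$ to $Y$. Its residue class is a disc $|t|<1$ or an annulus $|\varpi|<|t|<1$. Put $\rho_0=1$ in the first case and $\rho_0=|t(x)|$ in the second. Let $S$ be the stabilizer of the residue class, $N=|S|$, and
$$\psi=\prod_{1\neq\gamma\in S}(t\circ\gamma-t).$$
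Then $|\psi|\leq1$, and $\psi$ vanishes at all elliptic points of the residue class. So $u+\log|\psi|$ is subharmonic there, and it is at most $u_{\max}$.

Take a point $y$ at distance $\rho<\rho_0|N|^3$ from $x$. We apply Lemma \ref{L:disc}(2) to the open disc of radius $\rho_0$ about $x$. If $\gamma x\neq x$, it gives $|t(\gamma y)-t(y)|\geq\rho$. If $\gamma\neq1$ fixes $x$, the linear term gives $|t(\gamma y)-t(y)|\geq|N|\rho$. Moreover $u+\log(|t-t(x)|/\rho_0)$ is harmonic, hence constant, on the open disc of radius $\rho_0|N|^3$. So $u^*(x)\leq u(y)$. Letting $\rho$ increase, we obtain
$$u^*(x)\leq u_{\max}-N\log(\rho_0|N|_v^4).$$
Here $\rho_0=1$ unless $v\mid\fD\fN$, and $\rho_0\geq1/q$ always. Also $N$ divides $N_0!$ for a fixed $N_0\leq C\nu^2$. Summing over $w$ proves the lemma.
\end{proof}

\subsection{Heights}
\begin{lemma}\label{L:heights}
Every point of $X$ has height at least $-\Lambda$. The sum of $|h(x)|$ over the elliptic points of a component is at most $\Lambda d$.
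\end{lemma}
\begin{proof}
We may assume $X=X^*$. At a finite place, a lift of $x$ to $Y$ is the centre of an open unit disc with a coordinate $t$ such that $\|dt\|=1$. On this disc $g_w(x,\cdot)+e_x\log|t|$ is superharmonic, so $g_w(x,x)\geq-\Lambda_v/d$. At an archimedean place, \eqref{jensen} gives $g_w(x,x)\geq-\Lambda$. The first claim now follows from \eqref{NT} and $\langle x,x\rangle\geq0$.

If a component has genus zero then $\theta\geq1$. By Lemma \ref{L:count} this happens for finitely many curves, which we absorb into the constant. Let the genus be $g\geq1$. Consider the hermitian bundle of N\'eron differentials of the Jacobian over a field of semistable reduction, with the $L^2$-norms. Its degree is the Faltings height, which is at least $-Cg$ by Bost's inequality \cite[Appendix]{GR}. The absolute Siegel lemma, a consequence of \cite[Theorem 5.2]{Z}, gives a non-zero differential $\alpha$ over $\overline F$ such that the logarithms of its norms have $\sum_w$ at most $C\nu\log2g$.

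Regard $\alpha$ as a section of $\cL$. N\'eron differentials pull back to sections of the dualizing sheaf of the stable model of $Y$. Together with Jensen's inequality at the archimedean places, this gives $\sum_w\int\log\|\alpha\|_w\,d\mu_w\leq\Lambda$. The divisor $\sum a_xx$ of this section is effective of degree $d$, and $a_x\geq1/2$ at elliptic points. We have
$$\sum_xa_xh(x)=2d\,h(X)+d\sum_w\int\log\|\alpha\|_w\,d\mu_w\leq\Lambda d .$$
Together with the first claim, this proves the second.
\end{proof}

\section{Non-existence of reflective modular forms}\label{Sec:4}
\subsection{Relations force many elliptic points}
\begin{definition}
A finite place $v$ of $F$ is called admissible if it is unramified over $\QQ$ and does not divide $6\fD\fN\fn$.
\end{definition}

\begin{lemma}\label{L:Hecke}
Let $v$ be admissible and $x\in\Sigma$. At most two of the $q+1$ points of $T_vx$ lie in $\Sigma$, and these are Galois conjugate to $x$. For each other point $y\in T_vx$ and each $w\mid v$, there is a conjugate $x'\sim y$ of $x$ with
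$$g_w(x',y)\geq\frac{\log q}{q+1}.$$
\end{lemma}
\begin{proof}
Let $p\geq5$ be the residue characteristic. As $v$ is unramified, $\cos(2\pi/p)\notin F$, so $G(F)$ has no element of order $p$. Choose $Y$ covering $X$. By Lemma \ref{L:disc}, the stabilizer of a residue disc has order prime to $p$, and the disc contains at most one point with non-trivial stabilizer. In particular a lift $\tilde x$ of $x$ is unramified at $w$. Therefore each $\tilde y\in T_v\tilde x$ has ramification index at most $q+1$.

By (a), $\tilde y$ lies in the residue disc of a lift $\tilde x'$ of a conjugate $x'$ of $x$. If its image $y$ is in $\Sigma$, then $\tilde y=\tilde x'$. Otherwise the two points are distinct, and their distance is at most $q^{-1/(q+1)}$. The Green function of $Y$ is non-negative, and on a residue disc it is minus the logarithm of the distance. This gives the inequality.

Over $\CC$, the points $x$ and $y$ are represented by the same point of $\HH$ and by adjacent vertices of the tree at $v$. If $y$ is conjugate to $x$, their stabilizers are groups of rotations with the same centre and the same order, so they coincide. A non-trivial element of $\PGL_2(\cO_v)$ of order prime to $p$ fixes at most two neighbours of the standard vertex. This proves the first claim.
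\end{proof}

\begin{theorem}\label{th:key}
If $G(F)_+\cap K$ is exceptional and $v$ is admissible, then $\theta\geq q_v^{-4}\Lambda^{-1}$.
\end{theorem}
\begin{proof}
We identify real functions on $\Sigma$ with divisors. A relation on one component gives $m\neq0$ with $\langle m,\cdot\rangle=0$. Put $\Lambda_0=\sum_v\Lambda_v\leq\Lambda$ and
$$b_x=|h(x)|+|h(X)|+\Lambda_0+1,\qquad\|m\|^2=\sum m_x^2,\qquad\|m\|_b^2=\sum b_xm_x^2 .$$
By Lemma \ref{L:heights}, the sum $W$ of the $b_x$ over the elliptic points of a component is at most $\Lambda d$. Let $\tau$ be any permutation of the components $Z$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{error}
\sum_Z\ \sum_{x\in Z,\ y\in\tau Z}|m_xm_y|\,\frac{b_x+b_y}d\leq E:=\frac{2\sqrt{rW}}d\|m\|\|m\|_b\leq\Lambda\sqrt\theta\,\|m\|\|m\|_b .
\end{equation}

\emph{Step 1: the error $E$ is small.} For $x\sim y$ put $I(x,y)=\sum_wg_w(x,y)+\Lambda_0/d$. By Lemma \ref{L:lower} this is non-negative for $x\neq y$. By Lemma \ref{L:upper}, the sum of $I(x,y)/e_y$ over $y\in\widetilde\Sigma$ with $y\sim x$ is at most $\Lambda$. Using $2|m_xm_y|\leq m_x^2e_x/e_y+m_y^2e_y/e_x$ off the diagonal, we get
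$$\sum_{x\sim y}m_xm_yI(x,y)\leq\Lambda\|m\|^2 .$$
Now \eqref{NT} and $\langle m,m\rangle=0$ give $\sum e_xh(x)m_x^2\leq\Lambda\|m\|^2+E$. Since $h\geq-\Lambda$, it follows that $\|m\|_b^2\leq\Lambda\|m\|^2+\Lambda\|m\|\|m\|_b$. Hence $\|m\|_b\leq\Lambda\|m\|$, and
\begin{equation}\label{small}
E\leq\Lambda\sqrt\theta\,\|m\|^2 .
\end{equation}

\emph{Step 2: an effective divisor of small height.} Let $p_x\geq0$ be the root mean square of $m$ over the Galois orbit of $x$, and let $P=\sum p_xx$. It has the same two norms as $m$, so \eqref{error} holds for $P$ with the same $E$. Put
$$J(x,y)=\langle x,y\rangle-(b_x+b_y)/d\qquad(x\sim y).$$
This is Galois invariant, and it is non-positive for $x\neq y$ by \eqref{NT}. The Galois average of $m_xm_y$ is at most $p_xp_y$, with equality if $x=y$. So for every Galois-invariant function $a\geq0$ on $\Sigma$,
$$\sum_{x\sim y}a_xp_xp_yJ(x,y)\leq\sum_{x\sim y}a_xm_xm_yJ(x,y).$$
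As $\langle am,m\rangle=0$, we conclude that
\begin{equation}\label{kato}
\langle aP,P\rangle\leq2E\max a .
\end{equation}

\emph{Step 3: the Hecke translate.} By Lemma \ref{L:Hecke} we can write $T_vP=aP+Q$, where $a$ is Galois invariant, $0\leq a\leq2$, and $Q$ is effective with support outside $\Sigma$. The correspondence $T_v$ is given by two maps of degree $q+1$ which respect $\cL$. Hence $|\langle T_vP,P\rangle|\leq(q+1)\langle P,P\rangle$, and \eqref{kato} gives
$$\langle Q,P\rangle\geq-(2q+6)E .$$

On the other hand, let $y\in T_vx$ lie outside $\Sigma$, and let $x'\in\Sigma$ with $x'\sim y$. By \eqref{NT} and Lemmas \ref{L:hX} and \ref{L:lower},
$$\langle y,x'\rangle\leq-\sum_{w\mid v}g_w(x',y)+q\,\frac{b_x+b_{x'}}d .$$
For $w\mid v$ we have $g_w\geq0$, so Lemma \ref{L:Hecke} gives $\sum_{x'}p_{x'}g_w(x',y)\geq p_x\log q/(q+1)$. Each $x$ has at least $q-1$ such points $y$, and $T_v$ permutes the components. Therefore
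$$\langle Q,P\rangle\leq-\frac{q-1}{q+1}\,\|m\|^2\log q+q(q+1)E .$$
The two inequalities give $\|m\|^2\leq Cq^2E$. The theorem follows from \eqref{small}.
\end{proof}

\subsection{Finiteness}
\begin{theorem}\label{th:max}
If $\Gamma_R$ is exceptional, then $\Delta\leq C^\nu$.
\end{theorem}
\begin{proof}
Take $K=K^*$ and $\fn=1$, and put $\delta=\Delta^{1/\nu}$. If no place above a prime $p\geq5$ is admissible, then each of them is ramified or divides $\fD\fN$, so $\operatorname{ord}_p\Delta\geq\nu/2$. The product of such primes is thus at most $\delta^2$. By Chebyshev's estimate there is an admissible place above some $p\leq C\log2\delta$, and its norm is at most $p^\nu$. Theorem \ref{th:key} and Lemma \ref{L:count} give
$$\delta^{\nu/3}\leq C^\nu(\log2\delta)^{4\nu}(\nu\log2\delta)^C .$$
Taking $\nu$-th roots, we see that $\delta$ is bounded.
\end{proof}

\begin{theorem}\label{th:sub}
Only finitely many congruence subgroups of $\Gamma_R$ are exceptional.
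\end{theorem}
\begin{proof}
In this proof constants may depend on $R$. Let $\Gamma=\Gamma_R\cap K$ be exceptional of index $j\geq2$. It is enough to bound $j$.

We first bound the level. The preimage $S$ of $K$ in $\widehat R^1$ contains the centre, and has index at most $j$ by strong approximation. By the comparison of level and index \cite[\S6.1]{LS}, it contains the principal congruence subgroup of some level $m\leq j^C$. The reduced norms of elements of $\Gamma_R$ lie in finitely many square classes. So we can fix $\fn_0$ such that all elements of $\Gamma_R\cap K(\fn_0)$ have square norm. Put $\fn=4m\fn_0$. An element of $\Gamma_R\cap K(\fn)$ lifts to an element of $R^1$ which is locally congruent to $\pm1$ modulo $m$, so it lies in $\Gamma$. Replacing $K$ by $\Gamma K(\fn)$, we may assume that $\ell\leq C\log j$. There is then an admissible place of norm at most $C(\log j)^\nu$, and Theorem \ref{th:key} gives $\theta\geq c(\log j)^{-C}$.

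Next fix a torsion-free normal congruence subgroup $\Gamma_0\subset\Gamma_R$, of index $j_0$. By \cite[Theorem 1.12]{ABB}, the part of $(\Gamma\cap\Gamma_0)\backslash\HH$ with injectivity radius less than $T$, for $T>1$, has relative area at most $e^{CT}j^{-c}$. Put $\rho=2\log(1/\theta)+C$. Comparing areas, we see that at least half of the elliptic points of $\Gamma$ have another elliptic fixed point within distance $\rho$. Each of these is moved by at most $4j_0\rho$ under a hyperbolic element of $\Gamma\cap\Gamma_0$, namely the $j_0$-th power of a commutator. Small balls about these points are disjoint by Lemma \ref{L:arch}. Hence $\theta\leq C\theta^{-C}j^{-c}$. So $\theta$ is at most a constant times a negative power of $j$, and $j$ is bounded.
\end{proof}

\begin{corollary}\label{cor:finite}
For each $\nu$, the cocompact reflective congruence groups over fields of degree $\nu$ form finitely many conjugacy classes. The cocompact reflective arithmetic groups over such fields form finitely many commensurability classes.
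\end{corollary}
\begin{proof}
If $\Gamma\subset\Gamma_R$ is reflective, then so is $\Gamma_R$: take the product of the translates of the form, which has positive weight. By Theorem \ref{th:max}, Hermite's theorem and the finiteness of type numbers, there are finitely many such $\Gamma_R$ up to conjugacy. Now apply Theorem \ref{th:sub}.
\end{proof}

\begin{remark}
Every cocompact Fuchsian group of genus zero is reflective. The triangle groups therefore show that arithmeticity cannot be dropped.
\end{remark}

\begin{theorem}\label{th:degree}
If $\Gamma_R$ is exceptional and $\nu$ is sufficiently large, then every admissible place of $F$ has norm greater than $\exp(\nu^{1/4})$. If moreover $\zeta_F(s)\neq0$ for $\operatorname{Re}s>\sigma_0$, where $\sigma_0<1$, then $\nu$ is bounded in terms of $\sigma_0$.
\end{theorem}
\begin{proof}
By Theorem \ref{th:max} we have $\ell\leq C\nu$. Theorem \ref{th:key} and the second bound of Lemma \ref{L:count} give $q^4\geq c\nu^{-C}\exp(\nu^{1/3}/2)$ for every admissible place. This proves the first claim.

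Put $\sigma_1=(1+\sigma_0)/2$. On the line $\operatorname{Re}s=\sigma_1$ we have $\zeta_F'/\zeta_F\ll_{\sigma_0}\nu\log(|s|+2)$, because $\log d_F\leq C\nu$. Moving the contour in Perron's formula to this line, we find
$$\sum_{q_v^k\leq T}\Bigl(1-\frac{q_v^k}T\Bigr)\log q_v=\frac T2+O_{\sigma_0}(\nu T^{\sigma_1}).$$
There are $O(\nu)$ places which are not admissible, and each contributes at most $\log T$. So there is an admissible place whose norm is bounded by a power of $\nu$, with constants depending on $\sigma_0$. By the first claim, $\nu$ is bounded.
\end{proof}

\begin{remark}
Zero-free half-planes for Hecke $L$-functions over number fields have recently been announced \cite{Liu}. We have not checked that they are uniform in the field, and we do not use them.
\end{remark}

\subsection{Application: lattices of signature $(2,1)$}
\begin{theorem}\label{th:lattices}
Up to scaling and isomorphism, there are only finitely many anisotropic reflective lattices of signature $(2,1)$.
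\end{theorem}
\begin{proof}
Let $M$ be such a lattice and $V=M\otimes\QQ$. The even Clifford algebra $B$ of $V$ is an indefinite division algebra, and $\SO(V)=G$. The group $\Orth^+(M)$ acts on $\HH$ through the congruence group $\Gamma_M=G(\QQ)_+\cap\SO(M\otimes\widehat\ZZ)$. A reflection acts as the half-turn about its mirror. Given a reflective form for a subgroup of finite index, the product of its translates shows that $\Gamma_M$ is reflective. By Corollary \ref{cor:finite}, there are finitely many possibilities for $\Gamma_M$ up to conjugacy.

The representation of $\Gamma_M$ on $V$ is absolutely irreducible. So $\Gamma_M$ determines $V$, and it determines the quadratic form up to a scalar. Moreover $\Gamma_M$ spans an order of $\operatorname{End}(V)$, which preserves only finitely many lattices up to homothety.
\end{proof}

\begin{questions}
Our results leave the following problems open.
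\begin{enumerate}
\item Which anisotropic lattices of signature $(2,1)$ are reflective? We have not computed the constants.
\item Is the degree $\nu$ bounded without any hypothesis on $\zeta_F$?
\item Are there only finitely many isotropic lattices, up to scaling, with a reflective form which vanishes at no cusp?
\end{enumerate}
\end{questions}

\section{Another application: Jacobians of Shimura curves}\label{Sec:5}
Theorems \ref{th:max} and \ref{th:sub} allow multiplicities of both signs, and so they also have the following consequences.

\begin{corollary}
Let $\Gamma$ be a group $\Gamma_R$ with $\Delta>C^\nu$, or a congruence subgroup of sufficiently large index in a given $\Gamma_R$. Suppose that $Z=\Gamma\backslash\HH$ has $r\geq1$ elliptic points.
\begin{enumerate}
\item Every invertible regular function on the complement of the elliptic points in $Z$ is constant.
\item The Jacobian of $Z$ has rank at least $r$ over any number field over which $Z$ and its elliptic points are defined.
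\item The canonical class of $Z$ is not a rational multiple of the Hodge class in $\Pic(Z)\otimes\QQ$.
\end{enumerate}
\end{corollary}
\begin{proof}
The $r$ classes $x-\cL/d$ are linearly independent, which gives (1) and (2). For (3), note that $\cL-\omega_Z$ is a non-zero combination of elliptic points.
\end{proof}

\begin{remark}
The number $r$ can be large. For $F=\QQ$ the ring $\ZZ[\sqrt{-\Delta}]$ embeds optimally in $R$, and $\sqrt{-\Delta}$ normalizes $R$. Eichler's formula and Siegel's theorem then give $r\geq\Delta^{1/2-o(1)}$ for $\Gamma_R$.
\end{remark}

\end{document}
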